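# Minor identities for Sklyanin determinants by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and Zhang proved analogues of the theorems of Sylvester, Schur, Muir, Jacobi and Cayley for the Sklyanin determinants of the orthogonal and symplectic twisted $q$-Yangians. We give a short proof of all five, using only the Yang–Baxter equation and linear algebra. Eliminating an index reproduces the transposed $R$-matrix with a shifted argument. This lets us compute every bordered Sklyanin minor directly in the $q$-exterior algebra.

## 1. The theorem

The ground field $\Bbbk$ is $\mathbb C$ with $q\ne0,\pm1$, or $\mathbb C(q)$. Put $h=q-q^{-1}$ and $V=\Bbbk^n$. The matrix

$$
R(u,v)=(u-v)\sum_{i\ne j}E_{ii}\otimes E_{jj}+(q^{-1}u-qv)\sum_iE_{ii}\otimes E_{ii}-hu\sum_{i>j}E_{ij}\otimes E_{ji}-hv\sum_{i<j}E_{ij}\otimes E_{ji}
$$

satisfies the Yang–Baxter equation [Ji, MRS]

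$$
R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v).
$$

This is the only result our proofs quote.

Let $P$ be the flip and put $\check R=PR$. Let $K(x)=R(x,1)^{t_1}/(x-1)$, expanded in powers of $x$. Explicitly, $K(x)$ fixes $e_i\otimes e_j$ for $i\ne j$, and acts on the span of the vectors $e_i\otimes e_i$ by the $n\times n$ matrix

$$
\kappa_{ij}(x)=\frac{hx}{1-x}+\begin{cases}0,&i<j,\\ q,&i=j,\\ h,&i>j.\end{cases}\tag{1}
$$

For a matrix $S(u)$ of power series in $u^{-1}$ over an algebra, define an operator on $V^{\otimes m}$ by

$$
\langle S\rangle(u_1,\dots,u_m)=\prod_{a=1}^m\bigl(S_a(u_a)K_{a,a+1}\cdots K_{am}\bigr).
$$

Products run from left to right, and $K_{ab}=K_{ba}$ is $K(1/u_au_b)$ acting in slots $a,b$. Write

$$\langle S\rangle_m(u)=\langle S\rangle(u,q^{-2}u,\dots,q^{2-2m}u).$$

The **twisted $q$-Yangian** $Y_n$ of Molev, Ragoucy and Sorba [MRS] is generated by the coefficients of $S(u)=\sum_{r\ge0}S^{(r)}u^{-r}$. Its relations are the reflection equation

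$$
\check R(u,v)\,\langle S\rangle(u,v)=\langle S\rangle(v,u)\,\check R(u,v)\tag{2}
$$

and a condition on the constant term.

- *Orthogonal case:* $S^{(0)}$ is lower unitriangular.
- *Symplectic case:* $n$ is even, and $S^{(0)}$ is block lower triangular with diagonal blocks $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$. In each block $\beta^{-1}$ is adjoined, and $\delta\alpha-q^2\gamma\beta=q^3$.

Let $\Lambda$ be the algebra with generators $\xi_1,\dots,\xi_n$ and relations $\xi_i^2=0$ and $\xi_j\xi_i+q\xi_i\xi_j=0$ for $j<i$. Define $\pi:V^{\otimes m}\to\Lambda^m$ by

$$e_{\mathbf i}=e_{i_1}\otimes\dots\otimes e_{i_m}\longmapsto\xi_{\mathbf i}=\xi_{i_1}\cdots\xi_{i_m}.$$

For sequences $\mathbf i,\mathbf j$, each of $m$ distinct indices, the **Sklyanin minor** $s^{\mathbf i}_{\mathbf j}(u)$ is the coefficient of $\xi_{\mathbf i}$ in $\pi\langle S\rangle_m(u)e_{\mathbf j}$. This is the usual definition by the $q$-antisymmetrizer $A^q_m$, since the coefficient of $e_{\mathbf i}$ in $m!A_m^qy$ equals that of $\xi_{\mathbf i}$ in $\pi y$. Sets of indices are listed in increasing order.

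The **Sklyanin determinant** is $\operatorname{sdet}_qS(u)=s^{1\dots n}_{1\dots n}(u)$. The notation $\operatorname{sdet}_qS(cu)$ means that $cu$ is substituted in this series. We write $\Delta(u)=\operatorname{sdet}_qS(u)$ and, for a principal submatrix $S_J$, $\Delta_J(u)=\operatorname{sdet}_qS_J(u)$, with $\Delta_\varnothing=1$.

Throughout, $\{1,\dots,n\}=I\sqcup J$ with $|I|=N$ and $|J|=M$. Call $J$ a **pivot set** if it is a proper initial or final segment, of even size in the symplectic case. For a pivot set put

$$
Z(u)=\bigl(S_I-S_{IJ}S_J^{-1}S_{JI}\bigr)(q^{-M}u),\qquad \widetilde S(u)=\bigl(s^{\,i,J}_{\,j,J}(q^Mu)\bigr)_{i,j\in I},
$$

and index the generator matrix of $Y_N$ by $I$. Finally, put

$$
X(u)=C^{-1}S(q^{-n}u)^{-1}C,\qquad C=\operatorname{diag}\bigl((-q)^{-i}\bigr)_{i=1}^n.
$$

The existence of all inverses is checked in the proof.

**Theorem** (Jing–Zhang [JZ]). *The following hold in both cases. In (a)–(c), $J$ is a pivot set.*

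**(a) Schur.** $\Delta(u)=\Delta_J(u)\operatorname{sdet}_qZ(q^{-M}u)$.

**(b) Muir.** *If $\sum_r f_r\prod_t\Delta_{H_{rt}}(u)=0$ in $Y_N$, with $f_r\in\Bbbk$ and $H_{rt}\subseteq I$, then in $Y_n$*
$$\sum_r f_r\prod_t\bigl(\Delta_J(u)^{-1}\Delta_{H_{rt}\cup J}(u)\bigr)=0.$$

**(c) Sylvester.** *Let $\varepsilon=1$ in the orthogonal case and $\varepsilon=q^{-3M/2}$ in the symplectic case. Then $\widetilde S$ satisfies (2), the assignment $S\mapsto\varepsilon\widetilde S$ defines a homomorphism $Y_N\to Y_n$, and*
$$\operatorname{sdet}_q\widetilde S(u)=\prod_{i=1}^{N-1}\Delta_J(q^{M-2i}u)\cdot\Delta(q^Mu).$$

**(d) Jacobi.** *For every subset $J$,*
$$\Delta_J(u)=\Delta(u)\operatorname{sdet}_{q^{-1}}X_I(q^{2-n}u).$$

**(e) Cayley.** *Let $\Bbbk=\mathbb C(q)$. If $\sum_r f_r(q)\prod_t\Delta_{H_{rt}}(u)=0$ in $Y_n$, then*
$$\sum_r f_r(q^{-1})\prod_t\bigl(\Delta(u)^{-1}\Delta_{H_{rt}^c}(u)\bigr)=0.$$

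Apart from misprints, the statement differs from the arXiv text of [JZ] in two places.

- The factor $\varepsilon$ is omitted there, but it is needed. In the symplectic case we show that $\widetilde S^{(0)}=q^{3M/2}S_I^{(0)}$. This violates $\delta\alpha-q^2\gamma\beta=q^3$ unless $q^{3M}=1$.
- The last factor in (a) is written there as the determinant of the Schur complement at $q^{-2M}u$. We display the shifted matrix $Z$ that satisfies (2), as their proof does.

These five minor identities are the central result of [JZ]. That paper also contains an explicit expansion of $\Delta$, a MacMahon theorem and a Liouville formula, which we neither use nor reprove.

## 2. Previous proofs and what is new

The only proof of the full theorem that I know is in [JZ]. It follows Molev's proof for twisted Yangians [Mo], which adapts the method of Krob and Leclerc [KL]. That method reaches Sylvester's theorem through complementary minors of the inverse matrix. It is also used in the recent untwisted elliptic analogue [HLZ].

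In the twisted setting, both [Mo] and [JZ] need:

- an inversion automorphism, which for $Y_n$ involves crossing symmetry and $q\mapsto q^{-1}$;
- Jacobi's identity, in two different ranks;
- a second family of "auxiliary minors", which give the comatrix;
- a second Jacobi identity for these auxiliary minors;
- centrality of the Sklyanin determinant.

The proof in [JZ] also invokes the explicit expansion of $\Delta$, which rests on a case analysis of auxiliary minors. Molev's proof avoids the expansion. In the orthogonal case, Lu [Lu] obtained the homomorphism $S\mapsto Z$ by composing two inversions.

Our proof of (a)–(c) uses none of the listed ingredients, and no expansion. We prove directly that, for a pivot set $J$ and all $F,G\subseteq I$ of the same size,

$$
s^{J,F}_{J,G}(u)=\Delta_J(u)\,z^F_G(q^{-M}u),\tag{$*$}
$$

where $z^F_G$ are the Sklyanin minors of $Z$. The new argument is the two short proofs in Section 4. Sylvester's identity then compares the cases $|F|=1$ and $|F|=N$. Formula $(*)$ also extends Muir's law to non-principal minors. The parameter $q^{-1}$ enters only in (d) and (e), whose statements contain it.

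Several ideas are borrowed. Exterior algebras are Manin's tool for quantum determinants; see [CFRS]. Lemma 1 is the standard fusion argument [MNO, MRS]. The top-degree case of Proposition 4 is in substance the known argument for Jacobi's identity [MNO, Mo, JZ]; the gain comes from running it in every degree. The first half of Lemma 5 follows [Lu], and the extraction of commuting factors in the proof of (c) follows [Mo].

## 3. Preliminaries

We compute with series in the $u_a^{-1}$ multiplied by polynomials in the $u_a$. Substitutions $u_a=c_au$ with $c_a\in\Bbbk^\times$ are therefore allowed, and nonzero scalar series can be cancelled.

Each $K_{ab}$ commutes with all operators in other slots. Regrouping factors, for $\mathbf u$ of length $l$, gives

$$
\langle S\rangle(\mathbf u,\mathbf v)=\bigl(\langle S\rangle(\mathbf u)\otimes1\bigr)\,\Gamma\,\bigl(1\otimes\langle S\rangle(\mathbf v)\bigr),\qquad \Gamma=\prod_{a\le l<b}K_{ab},\tag{3}
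$$

with the last product in lexicographic order.

### Exterior powers

Put $\check R_a=\check R_{a,a+1}(u_a,u_{a+1})$. Call an operator $\Phi$ *$a$-symmetric* if $\check R_a\Phi=\Phi^\sigma\check R_a$, where $\sigma$ exchanges the variables $u_a$ and $u_{a+1}$. Products and inverses of $a$-symmetric operators are $a$-symmetric.

**Lemma 1.** *If $S$ satisfies (2), then $\langle S\rangle$ is $a$-symmetric for every $a$. The operator $\langle S\rangle_m(u)$ descends through $\pi$ to an operator $\Lambda^mS(u)$ whose entries are the Sklyanin minors. If $S$ is invertible, the inverse operator descends too.*

*Proof.* The product $S_aK_{a,a+1}S_{a+1}$ is $a$-symmetric by (2). For $c\ne a,a+1$, so is $K_{ca}K_{c,a+1}$: this is the Yang–Baxter equation at $(u_c^{-1},u_a,u_{a+1})$, transposed in its first slot. After moving $K$'s past factors in other slots, $\langle S\rangle$ is a product of these expressions and of factors not involving slots $a,a+1$. Hence it is $a$-symmetric.

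At $u_{a+1}=q^{-2}u_a$, the kernel of $\check R_a$ is spanned by the tensors with $e_i\otimes e_i$ or $e_j\otimes e_i+qe_i\otimes e_j$ ($j<i$) in slots $a,a+1$. An $a$-symmetric operator preserves this kernel, and the sum of these kernels is $\ker\pi$. ∎

### Submatrices

Write $[\Phi]_I$ for the submatrix of $\Phi$ in which all row and column indices lie in $I$. This operation commutes with descent to $\Lambda^m$, since the relations of $\Lambda$ do not change the indices occurring in a monomial.

**Lemma 2.** *For any subset $I$, the submatrix $[\langle S\rangle]_I$ is obtained by applying $[\ \cdot\ ]_I$ to each factor $S_a$, $K_{ab}$. If $S$ is invertible, the same holds for $\langle S\rangle^{-1}$ and its factors $S_a^{-1}$, $K_{ab}^{-1}$.*

*Proof.* Let $p_a$ be the coordinate projection of slot $a$ onto the span of the $e_i$ with $i\in I$. The operator $L=K^{\pm1}$ fixes $e_i\otimes e_j$ for $i\ne j$ and preserves the span of the $e_i\otimes e_i$. Therefore
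$$p_bL_{ab}p_a=p_ap_bL_{ab}p_ap_b=p_aL_{ab}p_b.$$
Write $\langle S\rangle=S_1K_{12}\cdots K_{1m}\Psi$, with $\Psi$ acting in slots $2,\dots,m$. Then
$$[\langle S\rangle]_I=p_1S_1\,(p_2K_{12})\cdots(p_mK_{1m})\,p_1\,\Psi\,p_2\cdots p_m.$$
Applying the rule to $K_{1m},\dots,K_{12}$ in turn gives $[S_1]_I[K_{12}]_I\cdots[K_{1m}]_I[\Psi]_I$. Now use induction on $m$. For the inverse, read the same products in the opposite order. ∎

The matrices $[K]_I$ and $[\check R]_I$ are $K$ and $\check R$ in dimension $|I|$, and $\check R$ commutes with $p_1p_2$. So every principal submatrix of $S$ satisfies (2), and $s^J_J=\Delta_J$.

### Constant terms

Consider a diagonal block in the symplectic case. Take the coefficient of $u^0v^1$ in its reflection equation. In the basis $11,12,21,22$, it says that $(q)\oplus\left(\begin{smallmatrix}0&1\\1&h\end{smallmatrix}\right)\oplus(q)$ commutes with

$$
S_1^{(0)}K(0)S_2^{(0)}=\begin{pmatrix}
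q\alpha^2&q\alpha\beta&\beta\alpha&\beta^2\\
\alpha\gamma+h\beta\alpha&\alpha\delta+h\beta^2&q\beta\gamma&q\beta\delta\\
q\gamma\alpha&q\gamma\beta&\delta\alpha&\delta\beta\\
\gamma^2+h\delta\alpha&\gamma\delta+h\delta\beta&q\delta\gamma&q\delta^2
\end{pmatrix}.
$$

Comparing entries gives
$$\beta\alpha=q^2\alpha\beta,\quad \delta\beta=q^2\beta\delta,\quad \gamma\beta=\beta\gamma,\quad \gamma\alpha=\alpha\gamma+h\beta\alpha,\quad \delta\gamma=\gamma\delta+h\delta\beta,$$
and
$$\alpha\delta+h\beta^2-\gamma\beta=\delta\alpha-q^2\gamma\beta=q^3.\tag{4}$$
The left side of (4) is the constant term of the Sklyanin determinant of the block. These relations also give
$$
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}^{-1}=q^{-3}\begin{pmatrix}\delta&-q^2\beta\\ h\beta-\gamma&\alpha\end{pmatrix}.\tag{5}
$$
Thus in both cases $S^{(0)}$ is block triangular with invertible diagonal blocks. Hence $S(u)$ is invertible, and so is $S_J(u)$ for every pivot set.

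## 4. Elimination

The first step says that taking a Schur complement commutes with forming $\langle\,\cdot\,\rangle$.

**Lemma 3.** *If $J$ is a pivot set, then*
$$\bigl[\langle S\rangle(u_1,\dots,u_m)^{-1}\bigr]_I=\langle Z\rangle(q^Mu_1,\dots,q^Mu_m)^{-1}.$$
*In particular, $Z$ satisfies (2).*

*Proof.* Suppose a matrix over a ring and its $J$-block are both invertible. By block Gaussian elimination, the $I$-block of the inverse is the inverse of the Schur complement. Thus $[S(u)^{-1}]_I=Z(q^Mu)^{-1}$.

Now eliminate the first or the last index of the matrix (1). This subtracts the same quantity from every remaining entry, and replaces the common summand $hx/(1-x)$ by
$$
\frac{hx}{1-x}-\frac{h^2x}{(1-x)(q-q^{-1}x)}=\frac{hq^{-2}x}{1-q^{-2}x}.
$$
So the Schur complement of $\kappa(x)$ is $\kappa(q^{-2}x)$ in dimension $n-1$. After $M$ such steps we obtain $[K(x)^{-1}]_I=K(q^{-2M}x)^{-1}$. Lemma 2 now gives the formula.

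For $m=2$, the operator $\langle S\rangle^{-1}$ is $1$-symmetric. Hence so are its $I$-block and the inverse of that block. Since $R$ is homogeneous, this is (2) for $Z$. ∎

The second step is the exterior-algebra proof of Cramer's rule. It still works here because $K$ acts trivially on distinct indices.

**Proposition 4.** *Let $J$ be any subset and let $0\le m\le N$. Define matrices indexed by the $m$-element subsets of $I$:*
$$B=\bigl(s^{J,F}_{J,G}(u)\bigr)_{F,G},\qquad W=\bigl[\Lambda^mS(q^{-2M}u)^{-1}\bigr]_I.$$
*Then $BW=\Delta_J(u)\cdot\mathrm{Id}$.*

*Proof.* Fix $G$ and put $y=\langle S\rangle_m(q^{-2M}u)^{-1}e_G$. Since $J\cap G=\varnothing$, every factor of $\Gamma$ in (3), with $l=M$, fixes $e_J\otimes e_G$. Therefore
$$\langle S\rangle_{M+m}(u)(e_J\otimes y)=\bigl(\langle S\rangle_M(u)e_J\bigr)\otimes e_G.$$
Apply $\pi$ and use Lemma 1. Multiplication by $\xi_J$ kills every monomial of $\pi y$ that has an index in $J$, so
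$$
\sum_{H\subseteq I,\ |H|=m}\bigl(\Lambda^{M+m}S(u)\,\xi_J\xi_H\bigr)W_{HG}=\sum_{|L|=M}s^L_J(u)\,\xi_L\xi_G.
$$
Take the coefficient of $\xi_J\xi_F$. On the left it is $(BW)_{FG}$. On the right only $L=J$ can contribute, giving $\Delta_J(u)$ if $F=G$ and $0$ otherwise. ∎

For a pivot set, Lemma 3 gives $W=\Lambda^mZ(q^{-M}u)^{-1}$. **This proves $(*)$.**

## 5. Schur, Muir and Sylvester

**Proof of (a).** Take $F=G=I$ in $(*)$. ∎

One of $S^{(0)}_{IJ}$ and $S^{(0)}_{JI}$ vanishes, so $Z^{(0)}=S^{(0)}_I$. By Lemma 3, the assignment $S\mapsto Z$ therefore defines a homomorphism $Y_N\to Y_n$.

Apply (a) with $J$ a single diagonal block, and use (4) and induction on $n$. This shows that $\Delta$ has constant term $1$ in the orthogonal case and $q^{3n/2}$ in the symplectic case. For any pivot set, $S_J$ satisfies the relations of $Y_M$, so $\Delta_J$ has constant term $\varepsilon^{-1}$. In particular, $\Delta$ and $\Delta_J$ are invertible.

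**Proof of (b).** By $(*)$, the homomorphism $S\mapsto Z$ sends
$$s^F_G(u)\longmapsto\Delta_J(q^Mu)^{-1}s^{J,F}_{J,G}(q^Mu).$$
Apply it to the given identity and rescale $u$. The same argument applies to identities among non-principal minors. ∎

For (c) we need to move the factors $\Delta_J$.

**Lemma 5.** *For a pivot set $J$, the series $\Delta_J(u)$ commutes with the entries of $Z(v)$ and with $\Delta_J(v)$.*

*Proof.* Rewrite (2), with $K=K(1/uv)$, as
$$S_2(v)^{-1}R(u,v)S_1(u)K=KS_1(u)R(u,v)S_2(v)^{-1}.$$
Take the entry in row $(i,k)$ and column $(j,l)$, where $i,j\in J$ and $k,l\in I$. Both $K$'s drop out, and only the first sum in $R$ contributes. The result is
$$(u-v)\bigl[s_{ij}(u),(S(v)^{-1})_{kl}\bigr]=0.$$
So the entries of $S_J$ commute with those of $Z^{-1}$, and hence with those of $Z$. This proves the first assertion.

The second assertion follows from the known centrality theorem [MRS], but it has a short direct proof. Work with $S_J$ in dimension $M$. Put $u_a=q^{2-2a}u$ and $v_a=q^{2-2a}v$ for $1\le a\le M$. Applying Lemma 1 to move each $v_b$ past each $u_a$ gives
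$$T\,\langle S_J\rangle(\mathbf u,\mathbf v)=\langle S_J\rangle(\mathbf v,\mathbf u)\,T,$$
where $T$ is a product of matrices $\check R(u_a,v_b)$. Factor both sides by (3). The same $\Gamma$ occurs on both sides, because $u_av_b=v_au_b$.

Both $\Gamma$ and $T$ descend to $\Lambda^M\otimes\Lambda^M$. Indeed, $\Gamma$ is $a$-symmetric for $a\ne M$, as in Lemma 1. For $T$, the Yang–Baxter equation gives, for $a<M$,
$$\check R_{M+a,M+a+1}(u_a,u_{a+1})\,T=T^\sigma\,\check R_{a,a+1}(u_a,u_{a+1}),$$
and likewise for the $v$'s. So $T$ carries the relations in either group of $M$ slots to those in the other.

The space $\Lambda^M\otimes\Lambda^M$ is one-dimensional. Thus $T$ and $\Gamma$ act on it by scalars $t$ and $g$. These are nonzero, because $T$ and $\Gamma$ are invertible over $\Bbbk(u,v)$. We obtain
$$tg\,\Delta_J(u)\Delta_J(v)=tg\,\Delta_J(v)\Delta_J(u),$$
and cancel $tg$. ∎

**Proof of (c).** Moving $\xi_i$ across $\xi_J$ produces the same factor for every $i\in I$, so $s^{i,J}_{j,J}=s^{J,i}_{J,j}$. The case $|F|=1$ of $(*)$ therefore reads
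$$\widetilde S(u)=\Delta_J(q^Mu)Z(u).$$
By Lemma 5,
$$\langle\widetilde S\rangle(u_1,\dots,u_m)=\prod_{a=1}^m\Delta_J(q^Mu_a)\cdot\langle Z\rangle(u_1,\dots,u_m),$$
and the prefactor is symmetric in the $u_a$.

Taking $m=2$ shows that $\widetilde S$ satisfies (2). The constant term of $\varepsilon\widetilde S$ is $S_I^{(0)}$, so $S\mapsto\varepsilon\widetilde S$ is a homomorphism.

Taking $m=N$ and using (a) gives
$$
\operatorname{sdet}_q\widetilde S(u)=\prod_{i=0}^{N-1}\Delta_J(q^{M-2i}u)\cdot\operatorname{sdet}_qZ(u)=\prod_{i=1}^{N-1}\Delta_J(q^{M-2i}u)\cdot\Delta(q^Mu).\qquad∎
$$

## 6. Jacobi and Cayley

It remains to express the matrix $W$ of Proposition 4 through $X$. A prime marks an object defined with $q^{-1}$ in place of $q$.

Let $w=w(x)$ be the cyclic shift given by $we_i=e_{i+1}$ for $i<n$ and $we_n=xe_1$. Since $w^n=x$, formula (1) becomes
$$
\kappa(x)=q+h(w+w^2+\cdots)=\frac{q-q^{-1}w}{1-w},\qquad\text{so}\qquad \kappa(x)^{-1}=\frac{q^{-1}-q\,(q^{-2}w)}{1-q^{-2}w}.
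$$
As $q^{-2}w(x)=C^2w(q^{-2n}x)C^{-2}$, we get the crossing relation
$$K(x)^{-1}=C_1C_2\,K'(q^{-2n}x)\,C_1^{-1}C_2^{-1}.$$
By definition, $S(u)^{-1}=CX(q^nu)C^{-1}$.

Iterating (3) gives $\langle S\rangle=\prod_{b=1}^m(K_{1b}\cdots K_{b-1,b}S_b)$. Inverting this product factor by factor, we obtain
$$
\langle S\rangle(u_1,\dots,u_m)^{-1}=U\,\langle X\rangle'(q^nu_m,\dots,q^nu_1)\,U^{-1},\tag{6}
$$
where $U$ is $C^{\otimes m}$ followed by reversal of the slots. For $m=2$, the formula for $R$ gives $U^{-1}\check R(u,v)U=-\check R'(v,u)$. Hence (6) shows that $X$ satisfies the reflection equation for $q^{-1}$.

**Proof of (d).** Take $m=N$ in Proposition 4. Then $B=\Delta(u)$, and $W$ is the diagonal entry of $\Lambda^NS(q^{-2M}u)^{-1}$ at $\xi_I$.

The map $U$ carries the relations of $\Lambda'$ to those of $\Lambda$, and sends each monomial $\xi'_F$ to a nonzero multiple of $\xi_F$. So conjugation by $U$ does not change diagonal entries on the exterior powers. For $u_a=q^{2-2M-2a}u$, the arguments on the right of (6) are $q^{2-n}u,\ q^{4-n}u,\dots$. Thus $W=\operatorname{sdet}_{q^{-1}}X_I(q^{2-n}u)$, and (d) is the equation $BW=\Delta_J(u)$. ∎

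**Proof of (e).** In the orthogonal case $X^{(0)}$ is lower unitriangular. In the symplectic case it is block lower triangular, and by (5) its diagonal blocks are
$$q^{-3}\begin{pmatrix}\delta&q\beta\\ q(\gamma-h\beta)&\alpha\end{pmatrix}.$$
The upper right entry is invertible. The quadratic relation for $q^{-1}$ reads $q^{-6}(\alpha\delta-\gamma\beta+h\beta^2)=q^{-3}$, which is (4).

So $q\mapsto q^{-1}$, $S\mapsto X$ defines a ring endomorphism of $Y_n$. By (d), it sends
$$\Delta_H(u)\longmapsto\operatorname{sdet}_{q^{-1}}X_H(u)=\Delta(q^{n-2}u)^{-1}\Delta_{H^c}(q^{n-2}u).$$
Apply it to the given identity and rescale $u$. ∎
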